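# Hard Lefschetz and Hodge–Riemann relations for Hamiltonian circle actions with isolated fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and Kim proved the hard Lefschetz property for a Hamiltonian circle action with isolated fixed points when the moment map is constant on the fixed points of each index. We replace this hypothesis by the existence of any equivariant degree-two class whose fixed-point values increase with the index, and we add the Hodge–Riemann relations to the conclusion. We prove the same conclusions for every such action in dimension six, which answers Karshon's question in that dimension. They also hold for two-torus actions in dimension eight and for invariant symplectic deformations of invariant Kähler forms.

## 1. Introduction

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$ with a Hamiltonian action of $S^1=\mathbb R/\mathbb Z$ whose fixed set $F$ is finite. Cohomology has real coefficients. The moment map $\mu$ is a perfect Morse function, and we write $2\lambda(p)$ for its index at $p\in F$. The odd cohomology of $M$ vanishes.

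For $a\in H^2(M)$, consider the following properties, required for all $k$ with $2k\le n$.

- **(HL)** The map $a^{n-2k}:H^{2k}(M)\to H^{2n-2k}(M)$ is an isomorphism.
- **(HR)** If $0\ne\alpha\in H^{2k}(M)$ and $a^{n-2k+1}\alpha=0$, then $(-1)^k\int_M a^{n-2k}\alpha^2>0$.

Karshon asked whether $[\omega]$ always satisfies (HL) [JHKLM, Problem 4.2].

### Previous results

Apart from Kähler forms and the trivial range $n\le2$, the positive answers known to me are the following:

- semifree actions (Sjamaar, see [JHKLM]);
- actions for which $\mu$ is constant on the fixed points of each index (Cho–Kim [CK1]);
- six-dimensional GKM $T^2$-manifolds with an index-increasing graph (Cho–Kim [CK2]).

Later work concerns unimodality of the even Betti numbers, a numerical consequence of (HL). It is known in dimension eight [CK3], for index-increasing moment maps [C1], and, most recently, in dimension ten [C3].

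### New results

A class $\nu\in H^2_{S^1}(M)$ restricts at $p\in F$ to $\nu(p)u$, where $u$ is the standard generator of $H^2(BS^1)$. Call $\nu$ *index-increasing* if $\lambda(p)<\lambda(q)$ implies $\nu(p)<\nu(q)$.

**Theorem A.** *The class $[\omega]$ satisfies (HL) and (HR) in each of the following cases.*

1. *Some class $\nu\in H^2_{S^1}(M)$ is index-increasing.*
2. *$\dim M\le 6$.*
3. *$\dim M=8$ and the action extends to an effective Hamiltonian $T^2$-action.*
4. *$M$ has an invariant Kähler structure whose moment map has the same index as $\mu$ at every fixed point. This holds if $\omega$ can be joined to an invariant Kähler form through invariant symplectic forms.*

**Theorem B.** *Let $n\ge3$, and suppose that the action extends to an effective Hamiltonian action of a torus of dimension at least $n-2$. Then the form $\int_M\alpha\gamma\,\omega^{n-2}$ on $H^2(M)$ is nondegenerate, of signature $(1,b_2-1)$.*

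Part (1) contains the main theorem of [CK1], as we check in Section 2. Taking $\nu=\mu$ upgrades the unimodality theorem of [C1] to (HL) and (HR). However, $\nu$ need not come from a symplectic form. For example, $\nu=-c_1^{S^1}(M)$ gives a criterion involving only the weights: it suffices that the sum of the weights at $p$ exceed that at $q$ whenever $\lambda(p)<\lambda(q)$.

Part (2) removes the two-torus, the GKM condition and the ordering condition from [CK2]. Part (3) covers all eight-dimensional Hamiltonian GKM manifolds. Part (4) contrasts with Cho's example [C2] of a Kähler form that deforms to a symplectic form violating (HL). We do not settle Karshon's question for arbitrary circle actions in dimension eight or more.

All four parts rest on Theorem 4. It shows that a nondegeneracy condition along one ray in $H^2_{S^1}(M)$ implies (HL) and (HR) throughout a convex cone containing $\mu$.

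## 2. Fixed-point data

Let $E=\mathbb R^F$ be the algebra of functions on $F$. Let $V_k\subset E$ consist of the functions $x$ such that $(x(p)u^k)_{p\in F}$ is the restriction of a class in $H^{2k}_{S^1}(M)$. Put $V_{-1}=0$ and $\beta_k=b_{2k}(M)$. For $0\le k\le n$, the number $\beta_k=\beta_{n-k}\geq1$ counts the fixed points with $\lambda=k$.

Let $e_p$ be the product of the weights at $p$. Its sign is $(-1)^{\lambda(p)}$. Define
$$I(x)=\sum_{p\in F}\frac{x(p)}{e_p}\qquad(x\in E).$$
We use three standard facts [Ki, AB, MT].

**(F1)** We have $\mathbb R\cdot1=V_0\subset\dots\subset V_n=E$ and $V_iV_j\subset V_{i+j}$. The associated graded algebra is $H^*(M)$. We write $\bar x\in H^{2k}(M)$ for the image of $x\in V_k$. The function $\mu|_F$, again denoted $\mu$, lies in $V_1$, and $-\bar\mu=[\omega]$.

**(F2)** (Localization.) $I$ vanishes on $V_{n-1}$, and $I(x)=\int_M\bar x$ for $x\in V_n$.

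**(F3)** For each $p$ there is $v_p\in V_{\lambda(p)}$ with $v_p(p)=1$ such that
$$q\ne p,\quad v_p(q)\neq0\quad\Longrightarrow\quad \mu(q)>\mu(p)\ \text{ and }\ \lambda(q)>\lambda(p).$$
The $v_p$ with $\lambda(p)\le k$ form a basis of $V_k$.

To obtain (F3), start from Kirwan's Morse-theoretic basis, which satisfies the condition on $\mu$. Then clear the values at the points $q\neq p$ with $\lambda(q)\le\lambda(p)$, in order of increasing $\mu(q)$.

The function $v_p$ is the unique element of $V_{\lambda(p)}$ with $v_p(q)=\delta_{pq}$ whenever $\lambda(q)\le\lambda(p)$. Thus $V_k$, $e_p$ and $v_p$ depend only on the smooth action and on $\lambda$. So does the open convex cone
$$\mathcal K=\{\nu\in V_1:\ \nu(q)>\nu(p)\text{ whenever }q\ne p\text{ and }v_p(q)\ne0\}.$$
By (F3), $\mathcal K$ contains $\mu$ and every index-increasing class.

Reversing the action preserves each $V_k$ and replaces $(\mu,\lambda,e_p)$ by $(-\mu,\,n-\lambda,\,(-1)^ne_p)$.

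**The hypothesis of [CK1] makes $\mu$ index-increasing.** By (F3),
$$(\mu-\mu(p))v_p=\sum_{\lambda(q)=\lambda(p)+1}(\mu(q)-\mu(p))\,v_p(q)\,v_q .$$
For $j<n$, multiplication by $[\omega]$ is nonzero on $H^{2j}(M)$. Hence $v_p(q)\ne0$ for some $p,q$ with $\lambda(p)=j$ and $\lambda(q)=j+1$, and then $\mu(p)<\mu(q)$. If $\mu$ is constant on the points of each index, these constants therefore increase strictly.

## 3. A criterion for (HL) and (HR)

Call a symmetric bilinear form $h$ on a filtered space $V_0\subset\dots\subset V_n$ a *polarization* if, for every $k$, the restriction $h|_{V_k}$ is nondegenerate and $(-1)^kh$ is positive definite on $V_k\cap V_{k-1}^\perp$.

This condition just prescribes the signature of every $h|_{V_k}$. It is therefore open, and it persists in any connected family in which all these restrictions stay nondegenerate.

For $\nu\in V_1$ and $a\in H^2(M)$, put
$$h_\nu(x,y)=I(e^{-\nu}xy),\qquad \kappa_a(\alpha,\gamma)=\int_Me^a\alpha\gamma .$$
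The first form is defined on $E$. The second is defined on $H^*(M)$, filtered by the subspaces $H^{\le2k}(M)$.

Lemma 1 below is an elementary form of Griffiths' curvature formula for Hodge bundles. Lemma 3 is modelled on Schmid's passage from nilpotent orbits to Lefschetz decompositions [S]. We prove both directly.

**Lemma 1.** *Let $V_0\subset\dots\subset V_n$ be any finite-dimensional filtered real vector space with $\beta_k=\dim V_k/V_{k-1}>0$. Let $h$ be a symmetric form on $V_n$, and let $L$ be self-adjoint with $LV_k\subset V_{k+1}$. Put $h^s=h(e^{sL}\cdot,\cdot)$. Using fixed bases, put $\phi_k(s)=\log|\det(h^s|_{V_k})|$ and $\phi_{-1}=0$. Wherever $h^s$ is a polarization, we have $\phi_k''\le0$ and*
$$\sum_{k=0}^n\frac{(\phi_k'-\phi_{k-1}')^2}{\beta_k}\ \le\ \operatorname{tr}L^2-2\sum_{k=0}^n\phi_k''.\tag{1}$$

*Proof.* Fix $s$, and decompose $V_n$ into the $h^s$-orthogonal pieces $E_k=V_k\cap V_{k-1}^\perp$. Choose a basis of $E_k$ that is orthonormal for $(-1)^kh^s$.

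Since $L$ is $h^s$-self-adjoint and $LV_k\subset V_{k+1}$, its matrix is block tridiagonal. The diagonal blocks $A_k$ are symmetric. If $B_k$ is the block $E_k\to E_{k+1}$, then the opposite block is $-B_k^{T}$. Set $B_n=0$.

Let $P$ be the orthogonal projection onto $V_k$, and let $G$ be the Gram matrix of $h^s|_{V_k}$. Then $G^{-1}G'$ and $G^{-1}G''$ represent $PL|_{V_k}$ and $PL^2|_{V_k}$. Hence, with Hilbert–Schmidt norms,
$$\phi_k'=\sum_{j\le k}\operatorname{tr}A_j,\qquad \phi_k''=\operatorname{tr}\big(PL(1-P)LP\big)=-\|B_k\|^2 .$$
Now (1) follows from $\operatorname{tr}L^2=\sum\|A_k\|^2-2\sum\|B_k\|^2$ and $(\operatorname{tr}A_k)^2\le\beta_k\|A_k\|^2$. ∎

The lemma applies to $h_{s\nu}$, with $L$ equal to multiplication by $-\nu$.

**Lemma 2.** *For each compact $C\subset\mathcal K$ there is $S>0$ such that $h_{s\nu}$ is a polarization for all $\nu\in C$ and $s\ge S$.*

*Proof.* By the definition of $\mathcal K$, the function $e^{-s(\nu-\nu(p))/2}v_p$ tends to the indicator function of $p$ as $s\to\infty$, uniformly for $\nu\in C$. So the Gram matrix of $h_{s\nu}$ in the basis $e^{s\nu(p)/2}v_p$ tends uniformly to $\operatorname{diag}(1/e_p)$, which has the required signs. ∎

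To study $s\to0$, define
$$G(s,\nu)_{pq}=s^{\lambda(p)+\lambda(q)-n}\,h_{s\nu}(v_p,v_q).$$
For $s>0$, this is the Gram matrix of $h_{s\nu}$ in a rescaled basis. Expand the exponential and use (F2). This shows that $G$ extends analytically in $(s,\nu)$ across $s=0$, with
$$G(0,\nu)_{pq}=\kappa_{a}(\bar v_p,\bar v_q),\qquad a=-\bar\nu.\tag{2}$$

**Lemma 3.** *If $h_{s\nu}$ is a polarization for all small $s>0$, then $\kappa_a$ is a polarization, and $a=-\bar\nu$ satisfies (HL) and (HR).*

*Proof.* Let $G_k(s)$ be the block of $G(s,\nu)$ indexed by the points with $\lambda\le k$. Then
$$\det(h_{s\nu}|_{V_k})=s^{N_k}\det G_k(s),\qquad N_k=\sum_{j\le k}(n-2j)\beta_j .$$
Let $d_k\ge0$ be the order of vanishing of $\det G_k$ at $0$, which is finite by hypothesis. Put $d_{-1}=N_{-1}=0$. Poincaré duality gives $N_n=0$. Since $h_0$ is nondegenerate on $E$, we also have $d_n=0$.

As $s\to0^+$, we have $s\phi_k'\to N_k+d_k$ and $s^2\phi_k''\to-(N_k+d_k)$. Thus (1) gives
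$$\sum_k\frac{\big((n-2k)\beta_k+d_k-d_{k-1}\big)^2}{\beta_k}\le2\sum_k(N_k+d_k).$$
For any sequence with $c_{-1}=c_n=0$, summation by parts gives $\sum(n-2k)(c_k-c_{k-1})=2\sum c_k$. Applying this to $N_k$ and to $d_k$, we find that the left side equals
$$2\sum N_k+4\sum d_k+\sum(d_k-d_{k-1})^2/\beta_k .$$
Hence every $d_k$ is zero. So every $G_k(0)$ is nondegenerate, and $\kappa_a$ is a polarization by continuity.

Let $\alpha\in H^{2k}(M)$ with $2k\le n$. If $a^{n-2k}\alpha=0$, then $\alpha$ is $\kappa_a$-orthogonal to $H^{\le 2k}$, so $\alpha=0$. With Poincaré duality, this proves (HL).

If $\alpha\neq0$ and $a^{n-2k+1}\alpha=0$, then $\alpha$ is orthogonal to $H^{\le2k-2}$. Therefore
$$0<(-1)^k\kappa_a(\alpha,\alpha)=\frac{(-1)^k}{(n-2k)!}\int_Ma^{n-2k}\alpha^2,$$
which is (HR). ∎

We will use the following observation twice.

**(Z)** *Let $D\not\equiv0$ be real-analytic on $(0,\infty)$. Suppose that $|D|$ is a pointwise limit of positive log-concave functions, defined on intervals exhausting $(0,\infty)$. Then $D$ has no zero.*

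Indeed, $D(s)^2\ge|D(s-\delta)D(s+\delta)|$ for $0<\delta<s$, and the zeros of $D$ are isolated.

**Theorem 4.** *Suppose that some $\nu\in\mathcal K$ satisfies one of the following conditions.*

- *(a) $h_{s\nu}|_{V_k}$ is nondegenerate for all $s>0$ and all $k$.*
- *(b) $h_{s\nu}|_{V_k}$ is nondegenerate for all real $s\neq0$ and all $k$ with $2k<n$.*

*Then for every $\eta\in\mathcal K$, the form $\kappa_{-\bar\eta}$ is a polarization and $-\bar\eta$ satisfies (HL) and (HR). In particular, $[\omega]$ satisfies (HL) and (HR).*

*Proof.* By (F2) and a dimension count, the $h_0$-orthogonal complement of $V_k$ is $V_{n-1-k}$. Thus $h_{s\nu}|_{V_k}$ is nondegenerate exactly when $e^{-s\nu}V_k\cap V_{n-1-k}=0$. This is also the condition for $h_{-s\nu}|_{V_{n-1-k}}$ to be nondegenerate. So (b) implies (a).

Let $U$ be the set of $\eta\in\mathcal K$ such that $h_{s\eta}$ is a polarization for all $s>0$. By Lemma 2, $U$ is exactly the set of elements of $\mathcal K$ satisfying (a). In particular, it is nonempty.

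*$U$ is open.* Let $\eta\in U$, and choose $S$ as in Lemma 2 for a compact neighbourhood of $\eta$. By Lemma 3 and (2), the matrix $G(s,\eta)$ defines a polarization for every $s$ in the compact interval $[0,S]$. The same then holds for all $\eta'$ near $\eta$. Lemma 2 covers $s\geq S$.

*$U$ is closed in $\mathcal K$.* Let $\eta_i\in U$ converge to $\eta\in\mathcal K$. The functions $s\mapsto|\det(h_{s\eta_i}|_{V_k})|$ are log-concave by Lemma 1. The analytic function $\det(h_{s\eta}|_{V_k})$ is nonzero for large $s$ by Lemma 2. By (Z), it has no zero on $(0,\infty)$, so $\eta\in U$.

Since $\mathcal K$ is connected, $U=\mathcal K$. Now apply Lemma 3. ∎

## 4. Index-increasing classes: proof of Theorem A(1)

Let $\nu$ be index-increasing. We show that $h_\nu|_{V_k}$ is nondegenerate whenever $2k<n$. This verifies condition (b) of Theorem 4, because $s\nu$ is index-increasing for the given action when $s>0$, and for the reversed action when $s<0$.

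Choose $r_0<\dots<r_{n-1}$ such that $\nu(p)<r_j$ if $\lambda(p)\le j$, and $\nu(p)>r_j$ otherwise. Fix $k$ with $2k<n$. For $0\le m\le k$, put
$$R_m(t)=\prod_{j=m}^{n-m-1}(r_j-t).$$
Products of this kind are used in [CK1, C1]. For $m\ge1$, put
$$q_m=R_{m-1}/R_m=(r_{m-1}-t)(r_{n-m}-t).$$
We need a Thiele-type continued fraction for the exponential.

**Lemma 5.** *There are positive smooth functions $\psi_0,\dots,\psi_k$ on $\mathbb R$, a polynomial $P$ of degree less than $n-2k$, and affine functions $\ell_1,\dots,\ell_k$ such that*
$$e^{-t}=P+R_k\psi_k,\qquad 1/\psi_m=\ell_m+q_m\psi_{m-1}\quad(1\le m\le k).\tag{3}$$

*Proof.* We use a consequence of Rolle's theorem. Let $A,B$ be polynomials, not both zero, of degrees at most $a,b\geq-1$, where degree $-1$ means the zero polynomial. Then $Ae^{-t}-B$ has at most $a+b+1$ real zeros, counted with multiplicity. For $A\neq0$, this follows by differentiating $b+1$ times.

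Let $P$ interpolate $e^{-t}$ at the roots of $R_k$. Put $f_{k+1}=1$ and $f_k=(e^{-t}-P)/R_k$. The interpolation remainder formula gives $f_k(t)=e^{-\theta}/(n-2k)!$ for some real $\theta=\theta(t)$, so $f_k>0$.

Suppose that $m\geq1$ and that $f_{k+1},\dots,f_m$ are defined and have no zeros. Let $\ell_m$ be the affine function agreeing with $f_{m+1}/f_m$ at the two roots of $q_m$, and put
$$f_{m-1}=(f_{m+1}-\ell_mf_m)/q_m .$$
This function is smooth. With $\psi_j=f_j/f_{j+1}$, the equations (3) hold as far as they are defined. Moreover $f_{m-1}\not\equiv0$, since otherwise (3) would make $e^{-t}$ a rational function.

The recurrence $R_{m-1}f_{m-1}=R_mf_{m+1}-\ell_mR_mf_m$ shows inductively that, for each $j\le k$ constructed so far,
$$R_jf_j=A_je^{-t}-B_j,\qquad\deg A_j\le k-j,\quad\deg B_j\le n-k-j-1 .$$
This function has at most $n-2j$ zeros, and $R_j$ already supplies that many. So $f_j$ has no zero, and the construction continues down to $f_0$.

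The same count shows that $B_j$ has degree exactly $n-k-j-1\ge0$. Hence $f_j\sim C_jt^{j-k-1}$ as $t\to+\infty$, with $C_j\ne0$. This also holds for $j=k+1$. Consequently every $1/\psi_j$ is unbounded as $t\to+\infty$.

Each $\psi_j$ has constant sign, and $\psi_k>0$. Suppose that $\psi_m>0$ but $\psi_{m-1}<0$. Then (3) gives $0<1/\psi_m<\ell_m$ for all large $|t|$. This forces $\ell_m$ to be constant, which contradicts the unboundedness of $1/\psi_m$. So all $\psi_j$ are positive. ∎

From now on, evaluate all these functions at $\nu$, so that they become elements of $E$. Take any $x_m\in V_m$ for $0\le m\le k$. Put $x_{-1}=0$ and
$$y_m=x_m+x_{m-1}/\psi_m\in E .$$
For $m\ge1$, equation (3) gives
$$R_m\psi_my_m^2=R_m\psi_mx_m^2+R_{m-1}\psi_{m-1}x_{m-1}^2+R_m\big(2x_mx_{m-1}+\ell_mx_{m-1}^2\big).$$
The last term lies in $V_{n-1}$, as does $Px_k^2$, so $I$ annihilates both. The alternating sum therefore telescopes:
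$$(-1)^kh_\nu(x_k,x_k)=\sum_{m=0}^k\ \sum_{p\in F}\frac{(-1)^mR_m(\nu(p))}{e_p}\,\psi_m(\nu(p))\,y_m(p)^2.\tag{4}$$

The coefficient $(-1)^mR_m(\nu(p))/e_p$ is never zero. It is positive for $m\le\lambda(p)\le n-m$, and it is negative exactly on
$$Z_m=\{p:\lambda(p)=m-1,m-3,\dots\}\cup\{p:\lambda(p)=n-m+1,n-m+3,\dots\}.$$
Put $c_m=\beta_{m-1}+\beta_{m-3}+\cdots$, with $c_0=0$. Then $|Z_m|=2c_m$ and $\dim V_m=c_m+c_{m+1}$.

Let $W\subset V_0\oplus\dots\oplus V_k$ be the subspace defined by $y_m|_{Z_m}=0$ for all $m$. Then
$$\dim W\ge\sum_{m=0}^k(c_{m+1}-c_m)=c_{k+1}.$$
On $W$, the right side of (4) is positive unless all $y_m$ vanish, in which case all $x_m$ vanish. So $W$ projects injectively onto a subspace of $V_k$ on which $(-1)^kh_\nu$ is positive definite.

If $k\geq1$, the same argument for $k-1$ gives a subspace of $V_{k-1}$, of dimension at least $c_k$, on which $(-1)^kh_\nu$ is negative definite. Since $c_k+c_{k+1}=\dim V_k$, the form $h_\nu|_{V_k}$ is nondegenerate. This proves Theorem A(1). ∎

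## 5. Degree two: proofs of Theorems A(2), A(3) and B

The Duistermaat–Heckman formula [DH] says that
$$h_{s\mu}(1,1)=s^n\int_Me^{-s\mu}\,\omega^n/n! .$$
So $h_{s\mu}|_{V_0}$ is nondegenerate for $s\ne0$. By Theorem 4(b), this settles $n\le2$. For $n=3$ and $n=4$, it remains only to treat $V_1$.

Assume $n\ge3$, and write $\mu(M)=[t_-,t_+]$. For $x,y\in V_1$, define
$$f(t)=\frac{I\big((t-\mu)_+^{n-1}\big)}{(n-1)!},\qquad g_x(t)=\frac{I\big((t-\mu)_+^{n-2}x\big)}{(n-2)!},\qquad Q_t(x,y)=\frac{I\big((t-\mu)_+^{n-3}xy\big)}{(n-3)!}.$$
Here $r_+^j$ equals $r^j$ for $r>0$ and $0$ otherwise. By (F2), all three functions vanish outside $[t_-,t_+]$. With $w(t)=e^{-st}$, we have
$$\begin{gathered}h_{s\mu}(1,1)=s^n\!\int wf\,dt,\qquad h_{s\mu}(1,x)=s^{n-1}\!\int wg_x\,dt,\\ h_{s\mu}(x,y)=s^{n-2}\!\int wQ_t(x,y)\,dt.\end{gathered}\tag{5}$$
For $s>0$ this is termwise integration, and it extends to all $s$ by analyticity.

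In particular, $f$ is the continuous density of $\mu_*(\omega^n/n!)$. It is positive on $(t_-,t_+)$, since every interior level contains a regular point of $\mu$.

Consider the following condition.

**(H)** *For every regular value $t$, the form $Q_t$ on $V_1$ has at most one positive eigenvalue.*

**Proposition 6.** *Assume (H). Then $h_{s\mu}|_{V_1}$ is nondegenerate for all $s\ne0$, and the form $\int_M\alpha\gamma\,\omega^{n-2}$ on $H^2(M)$ has signature $(1,b_2-1)$.*

*Proof.* Fix $s\in\mathbb R$ and $x\in V_1$, and write $g=g_x$. We claim that
$$\int wg\,dt=0\ \text{ and }x\text{ nonconstant}\quad\Longrightarrow\quad\int wQ_t(x,x)\,dt<0.\tag{6}$$
The argument is an infinitesimal version of the transport proof of the Prékopa–Leindler inequality.

Assume $\int wg\,dt=0$, and define
$$\rho(t)=-\frac1{w(t)f(t)}\int_{t_-}^twg .$$
The minimum and maximum of $\mu$ are unique. So, by (F2), near either endpoint $f$ is a nonzero multiple of $(t-t_\pm)^{n-1}$ and $g$ is a multiple of $(t-t_\pm)^{n-2}$. It follows that $\rho\in C^1[t_-,t_+]$. Differentiating $wf\rho$ gives
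$$g+\rho f'=f\,(s\rho-\rho').$$

Consider the elements $z_t=x+\rho(t)$ and $o_t=t-\mu$ of $V_1$. At regular values $t\in(t_-,t_+)$,
$$\begin{aligned}Q_t(o_t,o_t)&=(n-1)(n-2)f>0,\\ Q_t(z_t,o_t)&=(n-2)f\,(s\rho-\rho'),\\ Q_t(z_t,z_t)&=Q_t(x,x)+2\rho g'+\rho^2f''.\end{aligned}$$
By (H), $Q_t$ is negative semidefinite on $o_t^\perp$. Hence
$$Q_t(z_t,z_t)\le\frac{n-2}{n-1}\,f\,(s\rho-\rho')^2.\tag{7}$$

The function $\Psi=w\,(2\rho g+\rho^2f'-s\rho^2f)$ is Lipschitz and vanishes at $t_\pm$. Direct differentiation gives
$$\Psi'=w\big(2\rho g'+\rho^2f''-f(s\rho-\rho')^2-f\rho'^2\big).$$
Therefore
$$\int wQ_t(x,x)\,dt=\int w\big(Q_t(z_t,z_t)-f(s\rho-\rho')^2-f\rho'^2\big)\,dt,$$
and this is nonpositive by (7).

Suppose that it is zero. Then $\rho'=0$, $s\rho-\rho'=0$, and $Q_t(z_t,z_t)=0$ almost everywhere. Thus $z=z_t$ is independent of $t$, and for almost every $t$ it is a null vector in $o_t^\perp$. Semidefiniteness gives $Q_t(z,\cdot)=0$ for these $t$. By (5), $h_{\sigma\mu}(z,\cdot)$ vanishes on $V_1$ for every $\sigma$. Lemma 2 now gives $z=0$, so $x$ is constant. This proves (6).

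For $s\ne0$, we have $h_{s\mu}(1,1)\neq0$. By (5) and (6), $h_{s\mu}$ is definite on the orthogonal complement of $1$ in $V_1$. This proves the first assertion.

Comparing leading terms in (5) as $s\to0$ gives
$$\int g_x\,dt=\int_M\frac{\bar x\,\omega^{n-1}}{(n-1)!},\qquad\int Q_t(x,x)\,dt=\int_M\frac{\bar x^2\omega^{n-2}}{(n-2)!}.$$
So the case $s=0$ of (6), together with $\int_M\omega^n>0$, proves the second assertion. ∎

By Proposition 6 and Theorem 4(b), Theorems A(2), A(3) and B follow once (H) is verified in the relevant cases.

### Condition (H) in dimension six

Let $n=3$. Put $F_t=\{p\in F:\mu(p)<t\}$, and let $n_j$ be the number of points of $F_t$ with $\lambda=j$. The form $Q_t$ is pulled back from the nondegenerate form $\sum_{p\in F_t}x(p)y(p)/e_p$ on $\mathbb R^{F_t}$, which has $n_0+n_2$ positive eigenvalues.

Apply (F3) to the reversed action, at the points of $F_t$ with $\lambda=2$. This gives $n_2$ independent elements of $V_1$ supported in $F_t$. Let $J$ be their span. For $x\in J$ and $y\in V_1$, (F2) gives $Q_t(x,y)=I(xy)=0$.

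So $J$ is isotropic in $\mathbb R^{F_t}$, and the image of $V_1$ lies in $J^\perp$. The form on $J^\perp$ has $(n_0+n_2)-n_2\le1$ positive eigenvalues. This proves (H), and hence Theorem A(2). ∎

### Condition (H) for larger tori

We use three published results.

- **Wall crossing** (Metzler [Me]). Consider the reduced spaces of a compact Hamiltonian $S^1$-orbifold as the level increases through a critical value. Each fixed component $Z$ at that level, with $i$ negative and $j$ positive weights, changes the signature $\sigma$ by $\frac12\big((-1)^i-(-1)^j\big)\sigma(Z)$. It changes the Poincaré polynomial by $P_Z(z)(z^{2i}-z^{2j})/(1-z^2)$.
- **Log-concavity** (Lin [L, §5]). Suppose that an $(m-2)$-torus acts effectively and in a Hamiltonian way on a closed connected symplectic $2m$-manifold. If all nonempty regular reduced spaces have $b^+=1$, then the Duistermaat–Heckman density is log-concave.
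- **Marginals** (Prékopa [P]). The push-forward of a log-concave density under a linear surjection has a log-concave density.

**Lemma 7.** *Let $Y$ be a closed connected Hamiltonian $T$-manifold with finitely many fixed points, where $T$ is a torus. Every regular reduced space $X$ satisfies $\sigma(X)=P_X(\sqrt{-1})$. In particular, if $X$ is nonempty of dimension four, then $b^+(X)=1$.*

*Proof.* We induct on $\dim T$. If $T$ is trivial, then $Y$ is a point.

Otherwise write $T=K\times S^1$. After moving the regular value slightly, we may assume that its $K$-component $c$ is regular for $K$. Then $X$ is a regular circle quotient of the orbifold $Y/\!/_cK$.

Each fixed component $Z$ of this circle action has the form $Y'/\!/_cK$, where $Y'$ is a fixed component of a circle $C\subset T$ with $KC=T$. The torus $K$ has finitely many fixed points on $Y'$. By induction, $\sigma(Z)=P_Z(\sqrt{-1})$. So the two wall-crossing terms agree at $z=\sqrt{-1}$, and the identity follows by starting from the empty quotient.

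Reduced spaces are connected, so in dimension four the identity reads $b^+-b^-=2-b^+-b^-$. ∎

Now assume the hypothesis of Theorem B. Passing to a subtorus that contains the circle, we may suppose that the torus $T$ has dimension exactly $n-2$.

Let $x\in V_1$ be the equivariant first Chern class of a $T$-equivariant line bundle $\mathcal L$. Scalar multiples of such classes are dense in $V_1$. Indeed, these bundles are classified by $H^2_T(M;\mathbb Z)$ [HY], and $H^2_T(M)\to H^2_{S^1}(M)$ is onto by equivariant formality.

Choose an invariant connection form $\theta$ on the unit circle bundle $S(\mathcal L)$. For small $\delta>0$, the form $\omega+d(\varepsilon\theta)$ is symplectic on $S(\mathcal L)\times[-\delta,\delta]$, where $\varepsilon$ is the second coordinate. Collapse the fibre circles at both ends. The result is a closed symplectic $S^2$-bundle $\widehat M$ over $M$.

The $(n-1)$-torus $T\times S^1$ acts on $\widehat M^{2n+2}$ effectively, in a Hamiltonian way, and with finitely many fixed points. By Lemma 7 and Lin's theorem, its Duistermaat–Heckman density is log-concave.

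Reduction by the fibre circle at $\varepsilon$ gives $M$ with unchanged weights. With a suitable sign convention for $\varepsilon$, the moment map of our circle on this quotient has fixed-point values $\mu-\varepsilon x$. The marginal density for our circle and the fibre circle is therefore
$$D(t,\varepsilon)=\frac{I\big((t-\mu+\varepsilon x)_+^{n-1}\big)}{(n-1)!}\qquad(|\varepsilon|<\delta).$$
It is log-concave by Prékopa's theorem. At a regular value $t\in(t_-,t_+)$, differentiating $\log D$ twice in $\varepsilon$ at $0$ gives
$$f(t)\,Q_t(x,x)\le g_x(t)^2 .$$
By homogeneity and density, this holds for every $x\in V_1$. So $Q_t$ is negative semidefinite on the hyperplane $\{x:g_x(t)=0\}$, which proves (H). Theorems B and A(3) follow. ∎

## 6. Comparison with a Kähler form: proof of Theorem A(4)

Since $H^1(M)=0$, the action is Hamiltonian for every invariant symplectic form. Along a path of such forms, the Hessians of the moment map at the fixed points stay nondegenerate, so the indices do not change. This justifies the second sentence of A(4).

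The hypothesis of Theorem 4 depends only on the action and on $\lambda$. It therefore suffices to verify condition (a) for $\nu=\mu$ when $\omega$ is itself an invariant Kähler form. Normalize $\min\mu=0$.

**Step 1.** Let $X$ be a compact connected Kähler manifold of complex dimension $d\ge2n$ whose cohomology is all of type $(j,j)$. For a Kähler class $a$, let $\Delta_j(a)$ be the determinant, in a fixed basis, of the form $\int_Xa^{d-2j}\alpha\gamma$ on $H^{2j}(X)$.

By the classical Hodge–Riemann relations, $H^*(X)$ is an orthogonal sum of strings $\mathbb R[a]\alpha$. Here $\alpha\in H^{2i}$ is primitive and $\int_Xa^{d-2i}\alpha^2=(-1)^i$. Each string is a copy of $H^*(\mathbb{CP}^{d-2i})$, with the filtration shifted by $i$ and the form multiplied by $(-1)^i$.

A generic linear circle action on projective space has an index-increasing moment map. So, by Section 4 and Theorem 4, the form $\kappa$ of the hyperplane class is a polarization. It follows that $\kappa_a$ is a polarization of $H^*(X)$.

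Moreover,
$$\det\big(\kappa_a|_{H^{\le2n}(X)}\big)=C\prod_{j=0}^n\Delta_j(a),\tag{8}$$
where $C\neq0$ depends only on $d$, $n$ and the Betti numbers of $X$. To see this, note that in the basis $\{a^l\alpha\}$ both the determinant and the product are nonzero constants depending only on these data. They scale in the same way under homogeneous changes of basis.

**Step 2.** For $N\ge n$, take $X=S^{2N+1}\times_{S^1}M$. Then $d=N+n$, and $H^{2j}(X)=H^{2j}_{S^1}(M)\cong V_j$ for $j\le n$.

For $0<s<N/\max\mu$, identify $X$ with the Kähler quotient of $\mathbb C^{N+1}\times(M,s\omega)$ at level $N$. Its Kähler class $a_s$ corresponds to $N-s\mu\in V_1$. A generic circle in the coordinate torus of $\mathbb C^{N+1}$ acts holomorphically on $X$ with a finite nonempty fixed set. By Carrell–Lieberman [CL], this implies that all cohomology of $X$ is of type $(j,j)$.

By Step 1, each $\kappa_{a_s}$ is a polarization. Since $a_s$ is affine in $s$, Lemma 1 and (8) show that $\prod_{j\le n}|\Delta_j(a_s)|$ is log-concave in $s$.

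By localization along the fibres of $X\to\mathbb{CP}^N$, the number $\Delta_j(a_s)$ is the determinant on $V_j$ of
$$(x,y)\longmapsto I\big((N-s\mu)^{N+n-2j}xy\big).$$
After division by $N^{N+n-2j}$, this form tends to $h_{s\mu}|_{V_j}$ as $N\to\infty$.

Thus $\prod_{j\le n}|\det(h_{s\mu}|_{V_j})|$ is a pointwise limit of positive log-concave functions. It is nonzero for large $s$ by Lemma 2, so by (Z) it has no zero on $(0,\infty)$. This is condition (a) of Theorem 4, and Theorem A(4) follows. ∎
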